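\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A log resolution of the discriminant in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $2$ the discriminant divisor in the $n$-th symmetric power of a smooth curve has a log resolution, for every $n$. Hence the space of $n$ distinct unordered points on any smooth curve has a smooth projective compactification with simple normal crossing boundary. In characteristic $p$, the same blowups compactify the space of divisors whose multiplicities are all less than $p$.
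\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, the ground field $\Bbbk$ is algebraically closed of characteristic $p>0$.

Let $C$ be a smooth connected projective curve, $S\subset C$ a finite set, possibly empty, and $U=C\setminus S$. The space $\Conf_n(U)$ of $n$ distinct unordered points on $U$ is open in the symmetric power $X=C^{(n)}$, the smooth projective variety of effective divisors of degree $n$. Its complement consists of the discriminant divisor and the divisors $s+C^{(n-1)}$, $s\in S$. We study the problem of finding a log resolution of this complement, that is, of turning it into a simple normal crossing divisor without changing $\Conf_n(U)$. For $C=\PP^1$ and $S=\varnothing$, this is embedded resolution for the discriminant of binary forms of degree $n$.

In characteristic $0$ one can order the points, blow up the diagonals, and divide by the symmetric group (cf.\ \cite{FM,CML}). When $p\le n$, the last step produces wild quotient singularities. The general resolution theorems of \cite{CJS,CP} apply in dimension at most three, and the resolutions of wild quotients in \cite{FL} concern linear actions of a group of order $p$. The wild primes are also the obstacle in the related problem over $\mathbb{Z}$ discussed in \cite{GWY}. A proof of resolution in all dimensions is claimed in the preprint \cite{Tian}, which we do not use. Apart from that claim, we know of no construction that works for all $n$ in a fixed positive characteristic.

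The closest earlier result concerns common factors of several polynomials.

\begin{thm}[\cite{HLS}]\label{thm-hls}
In characteristic $0$, consider the projective space of $(r+1)$-tuples of binary forms of degree $d$, where $r\ge1$. Blow up in turn the proper transforms of the loci where the forms have a common factor of degree at least $d,d-1,\dots,1$. The result is smooth, and the complement of the space of maps $\PP^1\to\PP^r$ in it is a simple normal crossing divisor.
\end{thm}

This was extended to Grassmannians in \cite{Shao}, and the boundary points were described in \cite{HS}.

Our aim is to solve the problem above for $p=2$ and all $n$. The centers of the blowups are defined by the following invariant, which makes sense for every $p$.

\begin{defn}\label{def-core}
The core of an effective divisor $D=\sum m_z z$ on $C$ is
\[
T(D)=\sum_{z\in S}m_z\,z+\sum_{z\in U}p\lfloor m_z/p\rfloor\,z .
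\]
\end{defn}

The sets $Z_r=\{D\in X\mid \deg T(D)\ge r\}$ are closed and form a filtration
\[
\varnothing=Z_{n+1}\subset Z_n\subset\cdots\subset Z_1\subset X .
\]
The open set $\mathring X=X\setminus Z_1$ consists of the divisors on $U$ with all multiplicities less than $p$.

\begin{thm}\label{thm-main}
There is a sequence of blowups
\[
\widetilde X=X_0\to X_1\to\cdots\to X_n=X
\]
in which the center of $X_{l-1}\to X_l$ is the closure of $Z_l\setminus Z_{l+1}$ in $X_l$. Every center is smooth. The variety $\widetilde X$ is smooth and projective, the morphism $\pi:\widetilde X\to X$ is an isomorphism over $\mathring X$, and $E=\widetilde X\setminus\mathring X$ is a simple normal crossing divisor.
\end{thm}

For $p=2$ we have $\mathring X=\Conf_n(U)$, and we obtain our main result.

\begin{thm}\label{thm-two}
Let $p=2$, and let $\Delta$ be the reduced divisor $X\setminus\Conf_n(U)$. For every $n$, the morphism $\pi$ is a log resolution of $(X,\Delta)$ which is an isomorphism over $\Conf_n(U)$, and
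\[
K_{\widetilde X}+E=\pi^*(K_X+\Delta).
\]
In particular, $(X,\Delta)$ is log canonical. If $S=\varnothing$, only $\lfloor n/2\rfloor$ of the centers are nonempty.
\end{thm}

In characteristic $0$ the pair $(X,\Delta)$ is not log canonical for $n\ge3$, because of the cusps along the locus of triple points. We also show that the compactification of $\Conf_n(\A^1)$ cannot be obtained by reduction from one of the configuration space in characteristic $0$ (Proposition \ref{prop-lift}), and we compute the Igusa zeta function of the discriminant in characteristic $2$ (Proposition \ref{prop-zeta}).

For the proof, we sort the terms of a polynomial by their exponents modulo $p$. The core is the common zero scheme of the resulting $p$ polynomials. Rescaling all but one of them defines a $\Gm$-action which preserves the core, and this action shows that each blowup reproduces local models of the original kind with smaller cores. This pattern of induction is the one in \cite{HLS,Shao,HS}, and the transformation rule for determinantal ideals goes back to \cite{Vai}. We prove directly what we need, since we work in positive characteristic and with marked points. For $p=2$, the splitting into even and odd parts is the one used in the Routh--Hurwitz criterion \cite[Chapter XV]{Gan}. Spaces of power-free polynomials were compared with spaces of rational maps, on the level of cohomology and point counts, in \cite{FW}.

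For odd $p$, Theorem \ref{thm-main} treats only the points of multiplicity at least $p$. We do not resolve the full discriminant in that case.

\section{The relative core}

In Sections 2--4, $C$ may be any smooth quasi-projective curve.

\subsection{The core of a family of divisors}

Let $B$ be a $\Bbbk$-scheme of finite type and let $\cD\subset C\times B$ be a relative effective Cartier divisor which is finite over $B$. Locally, choose an equation $f$ of $\cD$ and a generator $\theta$ of the sheaf $T_C(-S)$ of vector fields vanishing on $S$. We let $\theta$ act $\cO_B$-linearly. By the Leibniz rule,
\[
(f,\theta f,\theta^2f,\dots)
\]
is the smallest ideal which contains $f$ and is stable under $T_C(-S)$. Thus it does not depend on the choices, and it defines a closed subscheme $\cT(\cD)\subset\cD$. We call this the \emph{relative core}.

\begin{lemma}\label{lem-core}
The relative core has the following properties.
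\begin{enumerate}
\item Its formation commutes with base change in $B$ and with disjoint unions of divisors.
\item If $B=\operatorname{Spec}\Bbbk$, it is the core of Definition \ref{def-core}.
\item Let $u:C\to C'$ be \'etale, with $S=u^{-1}(S')$. If $u\times1$ maps $\cD$ isomorphically onto a divisor $\cD'\subset C'\times B$, then it maps $\cT(\cD)$ isomorphically onto $\cT(\cD')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The definition is local, and $\theta$ is $\cO_B$-linear.

(2) Let $t$ be a local parameter at $z$. If $z\in S$, we may take $\theta=t\,\partial_t$, and every ideal $(t^j)$ is stable. If $z\notin S$, we may take $\theta=\partial_t$, and $(t^j)$ is stable if and only if $p$ divides $j$.

(3) The subscheme $\cD$ is a section of the \'etale morphism $(u\times1)^{-1}(\cD')\to\cD'$, so it is open in the source. Hence a local equation of $\cD'$ pulls back to an equation of $\cD$ near $\cD$. A generator of $T_{C'}(-S')$ lifts to a generator of $T_C(-S)$, and the assertion follows.
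\end{proof}

\subsection{A stratification by Fitting ideals}

Let $\cM$ be the direct image on $C^{(n)}$ of the structure sheaf of the core of the universal divisor. It is coherent, and its formation commutes with base change. Its fiber at $D$ has dimension $\deg T(D)$. We set
\begin{equation}\label{eq-fitting}
I_r=\Fitt_{r-1}(\cM),\qquad r\ge1 .
\end{equation}
Recall that if a sheaf is presented by a matrix with $l$ rows, then $\Fitt_{r-1}$ is generated by the minors of size $l-r+1$ for $r\le l$, and is the unit ideal for $r>l$. Fitting ideals commute with base change. We have $I_r\subset I_{r+1}$, the zero set of $I_r$ is $Z_r$, and $I_{n+1}$ is the unit ideal.

\section{The local models: a first case}

In this section $(C,S)=(\A^1,\{0\})$, with coordinate $x$, and $\theta=x\,\partial_x$.

\begin{notation}
Let $A_m=(\A^1)^{(m)}$ be the affine space of monic polynomials of degree $m$, and let $\cM_m$ be the sheaf $\cM$ on it. For $f\in A_m$ and $i\in\mathbb{Z}/p$, let $f_i$ be the sum of the terms of $f$ with exponent congruent to $i$. We write
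\[
f=P+R,\qquad P=f_m,\qquad R=\sum_{i\not\equiv m}f_i .
\]
This gives a decomposition $A_m=F_m\times N_m$, where $F_m$ is the affine space of the polynomials $P$ and $N_m$ is the vector space of the polynomials $R$. We identify $F_m$ with $F_m\times\{0\}$.
\end{notation}

Here $P$ is monic of degree $m$, $\deg R<m$, and $\dim N_m=m-\lfloor m/p\rfloor$. The last number is positive when $m>0$.

\begin{lemma}\label{lem-presentation}
The core of the universal polynomial $f$ is defined by the ideal $(f_0,\dots,f_{p-1})$. The sheaf $\cM_m$ is presented by a matrix $\rho_m$ with $m$ rows. The entries of $\rho_m$ are linear forms in $R$ with coefficients in $\Bbbk[F_m]$, and they generate the ideal of $F_m$.
\end{lemma}
\begin{proof}
We have $\theta f_i=if_i$ and $f_i=(1-(\theta-i)^{p-1})f$. This gives the first assertion.

The sheaf $\mathcal V=\cO_{A_m}[x]/(P)$ is free with basis $1,x,\dots,x^{m-1}$, and $\cM_m$ is the cokernel of
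\[
\rho_m:\bigoplus_{i\not\equiv m}\mathcal V\to\mathcal V,\qquad (v_i)\mapsto\sum_{i\not\equiv m}f_iv_i .
\]
This map is linear in $R$. Since $\deg f_i<m$ for $i\not\equiv m$, the column given by the basis vector $1$ of the $i$-th summand lists the coefficients of $f_i$. So every coefficient of $R$ is an entry of $\rho_m$.
\end{proof}

\begin{notation}
For a finite sequence $\be=(e_1,\dots,e_s)$ of nonnegative integers, set $|\be|=\sum e_j$ and
\[
A_\be=\prod A_{e_j},\qquad F_\be=\prod F_{e_j},\qquad N_\be=\bigoplus N_{e_j}.
\]
We again write $(P,R)$ for a point of $A_\be=F_\be\times N_\be$. Let $\cM_\be$ be the direct sum of the pullbacks of the sheaves $\cM_{e_j}$, and let $J_r=\Fitt_{r-1}(\cM_\be)$.
\end{notation}

The block diagonal matrix with blocks $\rho_{e_j}$ presents $\cM_\be$. Taking its minors, we get

\begin{cor}\label{cor-cone}
Let $l=|\be|$.
\begin{enumerate}
\item The fiber of $\cM_\be$ at any point of $F_\be$ has dimension $l$.
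\item If $l\ge1$, then $J_l$ is the ideal of $F_\be$, and $N_\be\ne0$.
\item For $1\le r\le l$, the ideal $J_r$ is generated by functions which are homogeneous of degree $l-r+1$ in $R$.
\end{enumerate}
\end{cor}

The polynomial $x^m$ lies in $F_m$. The next lemma treats a multiple root away from the marked point.

\begin{lemma}\label{lem-reduce}
Write $m=pa+b$ with $0\le b<p$. There is a smooth morphism $\gamma:A_m\to A_{pa}$ which sends $(x-1)^m$ into $F_{pa}$, and such that $\cM_m\simeq\gamma^*\cM_{pa}$ in a neighborhood of $(x-1)^m$.
\end{lemma}
\begin{proof}
Write $f=\sum_{i=0}^{p-1}x^ig_i(x^p)$. Then $g_b$ is monic of degree $a$. For $i<b$ we have $\deg g_i\le a$, and for $i>b$ we have $\deg g_i<a$. Define $r_i$, of degree less than $a$, by
\[
g_i=c_ig_b+r_i\quad(i<b),\qquad g_i=r_i\quad(i>b),
\]
where $c_i$ is the coefficient of degree $a$ in $g_i$. For $i\ne b$, let $\sigma(i)\in\{1,\dots,p-1\}$ be congruent to $i-b$. Set
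\[
\gamma(f)=h=g_b(x^p)+\sum_{i\ne b}x^{\sigma(i)}r_i(x^p).
\]
The map $f\mapsto(h,c_0,\dots,c_{b-1})$ is an isomorphism $A_m\simeq A_{pa}\times\A^b$. Hence $\gamma$ is smooth.

If $f=(x-1)^m=(x-1)^b(x^p-1)^a$, then every $g_i$ is a constant multiple of $g_b$. So $h=(x^p-1)^a$, which lies in $F_{pa}$. On the open neighborhood of this point given by $f(0)h(0)\ne0$, both divisors are contained in $\{x\ne0\}$. By Lemma \ref{lem-presentation}, both cores are then defined in $\{x\neq0\}$ by $g_b(x^p)$ and the $r_i(x^p)$. Thus they coincide.
\end{proof}

\section{The local models: the general case}

We return to an arbitrary pair $(C,S)$.

\begin{prop}\label{prop-local}
For every closed point $D\in C^{(n)}$ there are an \'etale neighborhood $\alpha:(W,w)\to(C^{(n)},D)$, a sequence $\be$, and a smooth morphism $\beta:W\to A_\be$ such that
\[
\beta(w)\in F_\be,\qquad \alpha^*\cM\simeq\beta^*\cM_\be .
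\]
\end{prop}
\begin{proof}
Write $D=\sum m_jz_j$ with distinct points $z_j$. The addition map $\prod C^{(m_j)}\to C^{(n)}$ is \'etale on the open set where the summands are disjoint. On this set, $\cM$ pulls back to the direct sum of the sheaves coming from the factors, by Lemma \ref{lem-core} (1). So we may assume that $D=mz$.

After shrinking $C$ around $z$, we can choose an \'etale map $u:C\to\A^1$ with $S=u^{-1}(0)$ and $u(z)\in\{0,1\}$. Let $V\subset C^{(m)}$ be the open set of divisors on which $u$ is a closed immersion. It contains $mz$. Taking the image under $u$ defines a morphism $V\to A_m$. This morphism is \'etale: since $u$ is \'etale, an infinitesimal deformation of the image of a divisor lifts uniquely to $C$. By Lemma \ref{lem-core} (3), it pulls $\cM_m$ back to $\cM$.

If $z\in S$, the image of $mz$ is $x^m\in F_m$, and we are done. If $z\notin S$, the image is $(x-1)^m$. In this case we shrink $V$ and compose with the morphism $\gamma$ of Lemma \ref{lem-reduce}.
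\end{proof}

\section{The blowups}

\subsection{Standard triples}

We consider triples $(B,\mathbf E,I_\bullet)$, where $B$ is a $\Bbbk$-scheme of finite type, $\mathbf E=(E_1,\dots,E_c)$ is a list of effective Cartier divisors on $B$, possibly empty, and $I_\bullet=(I_r)_{r\ge1}$ is a sequence of ideal sheaves.

\begin{defn}\label{def-standard}
A chart at a closed point $b\in B$ consists of a scheme $W$, a closed point $w\in W$, and two smooth morphisms
\[
\alpha:W\to B,\qquad(\beta,t_1,\dots,t_c):W\to A_\be\times\A^c
\]
such that $\alpha(w)=b$, $\alpha^*E_i=\dv(t_i)$ for all $i$, and $I_r\cO_W=J_r\cO_W$ for all $r$. The chart is centered if $\beta(w)\in F_\be$. The triple is standard if it has a chart at every closed point.
\end{defn}

For a standard triple, $B$ is smooth, the $E_i$ are smooth and meet transversally, and $I_r\subset I_{r+1}$. Indeed, all of this can be checked after a smooth surjective base change.

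\begin{lemma}\label{lem-center}
A standard triple has a centered chart at every closed point.
\end{lemma}
\begin{proof}
Take any chart, and apply Proposition \ref{prop-local} to each factor of $A_\be$. We obtain an \'etale neighborhood $(A',a')$ of $\beta(w)$ and a smooth morphism $A'\to A_{\be'}$ which sends $a'$ into $F_{\be'}$. The pullbacks of $\cM_\be$ and $\cM_{\be'}$ to $A'$ are isomorphic, so they have the same Fitting ideals. Then $W\times_{A_\be}A'$, with the point $(w,a')$, is a centered chart.
\end{proof}

\subsection{One blowup}

\begin{prop}\label{prop-step}
Let $(B,\mathbf E,I_\bullet)$ be standard, and suppose that $I_{l+1}=\cO_B$ for some $l\ge1$. Let $Z$ be the subscheme defined by $I_l$, let $\tau:B'\to B$ be the blowup along $Z$, and let $E'=\tau^{-1}(Z)$.
\begin{enumerate}
\item $Z$ is smooth and nowhere dense, and none of its components is contained in any $E_i$.
\item There are ideal sheaves $I'_r$ on $B'$, with $I'_r=\cO_{B'}$ for $r\ge l$, such that
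\[
I_r\cO_{B'}=\cO_{B'}(-(l-r+1)E')\cdot I'_r,\qquad 1\le r\le l .
\]
\item The triple $(B',(\tau^*E_1,\dots,\tau^*E_c,E'),I'_\bullet)$ is standard.
\end{enumerate}
\end{prop}
\begin{proof}
For $r\le l$, define $I'_r$ as a fractional ideal by the formula in (2). For $r>l$, set $I'_r=\cO_{B'}$. We check the assertions over each closed point $b\in B$.

If $b\notin Z$, then $\tau$ is an isomorphism near $b$ and the ideals do not change. Take a chart at $b$ whose image misses $Z$. Its product with $\Gm$, with the coordinate of $\Gm$ as $t_{c+1}$, is a chart for the new triple.

Now let $b\in Z$, and take a centered chart $W$ at $b$. The point $\beta(w)$ is a zero of $J_l$ and not of $J_{l+1}$. Hence $|\be|=l$, by Corollary \ref{cor-cone} (1). By Corollary \ref{cor-cone} (2), the scheme $\alpha^{-1}(Z)$ is the preimage of $F_\be\times\A^c$ under the smooth morphism $W\to A_\be\times\A^c$, and $N_\be\neq0$. This proves (1).

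Blowing up commutes with flat base change, so
\[
W\times_BB'=W\times_{A_\be}(F_\be\times\Bl_0N_\be).
\]
Let $Y=F_\be\times(N_\be\setminus0)\times\A^1$. The morphism
\begin{equation}\label{eq-torsor}
Y\to F_\be\times\Bl_0N_\be,\qquad(P,R,\varepsilon)\mapsto(P,\varepsilon R,[R])
\end{equation}
is a $\Gm$-torsor, and it pulls the exceptional divisor back to $\dv(\varepsilon)$. Let $W'$ be the pullback of this torsor to $W\times_BB'$. Then $W'\to B'$ is smooth and its image contains $\tau^{-1}(b)$.

The scheme $W'$ is also smooth over $Y\times\A^c$. We regard $Y$ as an open subset of $A_\be\times\A^1$. In this way we obtain a smooth morphism
\[
(\beta',t_1,\dots,t_c,\varepsilon):W'\to A_\be\times\A^{c+1},\qquad\beta'=(P,R).
\]
On $W'$, the old morphism $\beta$ is $(P,\varepsilon R)$. By Corollary \ref{cor-cone} (3),
\[
I_r\cO_{W'}=\beta^{-1}(J_r)\cO_{W'}=\varepsilon^{\,l-r+1}\,\beta'^{-1}(J_r)\cO_{W'},\qquad1\le r\le l .
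\]
Therefore $I'_r\cO_{W'}=\beta'^{-1}(J_r)\cO_{W'}$ for $r\le l$, and the same holds trivially for $r>l$. In particular, $I'_r$ is an ideal. It is the unit ideal for $r=l$, because $\beta'$ avoids $F_\be$. This proves (2), and shows that $W'$ is a chart at every closed point of $\tau^{-1}(b)$, which proves (3).
\end{proof}

\subsection{The sequence of blowups}

From now on $C$ is projective and $X=C^{(n)}$. By Proposition \ref{prop-local}, the variety $X_n=X$, the empty list of divisors, and the ideals \eqref{eq-fitting} form a standard triple. Since $I_{n+1}=\cO_X$, we can apply Proposition \ref{prop-step} for $l=n,n-1,\dots,1$.

We obtain smooth projective varieties $X_l$, each carrying a standard triple. We denote its divisors by $E_n,\dots,E_{l+1}$, where $E_j$ is the pullback of the exceptional divisor of $X_{j-1}\to X_j$, and its ideals by $I_r^{(l)}$. By induction, $I_r^{(l)}=\cO_{X_l}$ for $r>l$, and
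\begin{equation}\label{eq-total}
I_r\cO_{X_l}=\cO_{X_l}\Big(-\sum_{j\ge\max(r,\,l+1)}(j-r+1)E_j\Big)\cdot I_r^{(l)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-total}, the center in $X_j$ lies over $Z_j$. So $X_l\to X$ is an isomorphism over $X\setminus Z_{l+1}$. Taking $r=l+1$ in \eqref{eq-total}, we see that the preimage of $Z_{l+1}$ is $\bigcup_{j>l}E_j$. Away from this union, the center in $X_l$ is $Z_l\setminus Z_{l+1}$. By Proposition \ref{prop-step} (1), the center is smooth and has no component in the union. Hence it is the closure of $Z_l\setminus Z_{l+1}$.

For $l=0$, we find that $\pi$ is an isomorphism over $\mathring X$ and that $E=E_1+\dots+E_n$. This divisor has simple normal crossings because the triple on $X_0$ is standard.
\end{proof}

\section{The discriminant}

In this section $p=2$.

\begin{notation}
For polynomials $G$ and $H$ over a ring, with $G$ monic, let $\Res(G,H)$ be the determinant of multiplication by $H$ modulo $G$.
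\end{notation}

The resultant does not change if $G$ is replaced by a monic polynomial of the same degree which is congruent to $G$ modulo $H$. In characteristic $2$ it is symmetric when both polynomials are monic.

\subsection{The canonical class}

Let $x_1,\dots,x_m$ be the roots of the universal polynomial $f$ on $A_m$. The product
\[
\delta_m=\prod_{i<j}(x_i+x_j)
\]
is symmetric, so it is a function on $A_m$. Its square is $\Disc(f)=\Res(f,f')$. This is classical; see, for example, \cite{Car}. The computation below is the characteristic $2$ form of Orlando's formula (cf.\ \cite[Chapter XV]{Gan}).

\begin{lemma}\label{lem-eta}
The function $\eta_m=f(0)\,\delta_m$ is a reduced equation of the support of $\cM_m$. It is homogeneous of degree $\dim N_m$ in $R$.
\end{lemma}
\begin{proof}
The polynomials $P$ and $R$ are the even and odd parts of $f$, in some order, and the odd part is $xf'$. At a root of $f$ the two parts take the same value. Hence $R(x_i)=x_if'(x_i)$. The matrix $\rho_m$ is square, and
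\[
\det\rho_m=\Res(P,R)=\Res(f,R)=\prod_ix_if'(x_i)=f(0)\,\delta_m^2 .
\]
So $\eta_m$ has the required zero set. It is squarefree, being a product of distinct linear forms in the roots.

The determinant is homogeneous of degree $m$ in $R$. The coefficient $f(0)$ has degree $0$ in $R$ if $m$ is even, and degree $1$ if $m$ is odd. It follows that $\delta_m$ is homogeneous of degree $\lfloor m/2\rfloor$. Thus $\eta_m$ has degree $\lceil m/2\rceil=\dim N_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
By Theorem \ref{thm-main}, $\pi$ is a log resolution and an isomorphism over $\Conf_n(U)$. If $S=\varnothing$, then every core has even degree, so the center in $X_l$ is empty for odd $l$.

Let $\Delta_l\subset X_l$ be the zero set of $I_1^{(l)}$, with its reduced structure. Then $\Delta_n=\Delta$ and $\Delta_0=\varnothing$. Smooth pullback preserves reducedness. So in any chart, $\Delta_l$ is the divisor of $\eta=\prod\eta_{e_j}$.

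Consider $\tau:X_{l-1}\to X_l$ over a neighborhood of a component of the center. In a centered chart, this component has codimension $\kappa=\dim N_\be$. By Lemma \ref{lem-eta}, we have $\eta(P,\varepsilon R)=\varepsilon^{\kappa}\eta(P,R)$. The chart constructed from \eqref{eq-torsor} therefore gives
\[
\tau^*\Delta_l=\Delta_{l-1}+\kappa E_l .
\]
We also have $K_{X_{l-1}}=\tau^*K_{X_l}+(\kappa-1)E_l$. Combining these, we get
\[
K_{X_{l-1}}+\Delta_{l-1}+\sum_{j\ge l}E_j=\tau^*\Big(K_{X_l}+\Delta_l+\sum_{j>l}E_j\Big).
\]
The formula of the theorem follows by composing these identities for $l=n,\dots,1$.
\end{proof}

For example, let $f=x^4+ax^3+bx^2+cx+d$, with no marked point in $\A^1$. Then $\delta_4=c^2+abc+a^2d$. The first center is the locus $a=c=0$ of squares. In the chart $c=av$ the equation becomes $a^2(v^2+bv+d)$, which has simple normal crossings.

\begin{cor}
In characteristic $2$, the space $\Conf_n(\Gm)$ is the complement of an anticanonical simple normal crossing divisor in a smooth projective variety.
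\end{cor}
\begin{proof}
Here $X=\PP^n$. The reduced discriminant has degree $n-1$, and the two marked points contribute two hyperplanes. So $K_X+\Delta\sim0$.
\end{proof}

\subsection{Comparison with characteristic zero}

\begin{prop}\label{prop-lift}
Let $n\ge2$, and let $V$ be a discrete valuation ring of characteristic $0$ with residue characteristic $2$. Then $\Conf_n(\A^1_V)$ is not the complement of a relative simple normal crossing divisor in a smooth proper $V$-scheme.
\end{prop}
\begin{proof}
Suppose it is the complement of such a divisor $\sum D_i$ in $Y$. The discriminant is a unit on $\Conf_n(\A^1_V)$, so its divisor on $Y$ has the form $\sum a_iD_i$. The special fibers of the $D_i$ are nonempty and reduced, and they have no common components. Since the discriminant is a square on the special fiber, every $a_i$ is even.

The geometric generic fiber of $Y$ is smooth, proper and rational. Hence its Picard group has no torsion, and $\sum(a_i/2)D_i$ is principal on it. So the discriminant is a square in characteristic $0$. This is false, because $\prod_{i<j}(x_i-x_j)$ is not symmetric there.
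\end{proof}

\subsection{The zeta function}

Let $\cO=\mathbb{F}_q[[\varpi]]$, where $q$ is a power of $2$. We normalize the absolute value by $|\varpi|=q^{-1}$, and give $\cO$ measure $1$. The rescaling used in the blowups also leads to a closed formula for the Igusa zeta function.

\begin{prop}\label{prop-zeta}
Let $n\ge2$, $k=\lfloor n/2\rfloor$ and $u=q^{-1-2s}$. For $\operatorname{Re}s>0$,
\[
\int_{A_n(\cO)}|\Disc f|^s\,df=\frac{1-q^{-1}}{1-u^k}\prod_{j=1}^{k-1}\frac{1-q^{-1}u^j}{1-u^j}.
\]
In particular, the zeta function has a pole of order $\lfloor n/2\rfloor$ at $s=-1/2$.
\end{prop}
\begin{proof}
Let $\zeta_k$ be the integral of $|\Res(G,H)|^{2s}$ over the pairs with $G$ monic of degree $k$ and $\deg H<k$. Set $\zeta_0=1$.

Write $f=G(x^2)+xH(x^2)$, so that $f'=H(x^2)$. If $n=2k$, then $G$ is monic of degree $k$, $\deg H<k$, and $\Disc f=\Res(G,H)^2$. If $n=2k+1$, then $H$ is monic of degree $k$, $\Disc f=\Res(H,G)^2$, and $G$ is uniformly distributed modulo $H$. In both cases the integral equals $\zeta_k$.

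We split $\zeta_k$ according to the reduction of $H$. The part where $H\equiv0\pmod\varpi$ contributes $u^k\zeta_k$, by homogeneity. Next, let $0\le j<k$. The polynomials $H$ whose reduction is nonzero of degree $j$ form a set of measure $(q-1)q^{j-k}$. By Hensel's lemma, each of them factors uniquely as $H_0H_1$, with $H_0$ monic of degree $j$ and $H_1$ congruent to a nonzero constant. Multiplication has Jacobian $\Res(H_0,H_1)$, which is a unit, so $H_0$ is uniformly distributed. Moreover $|\Res(G,H)|=|\Res(H_0,G)|$, and $G$ is uniformly distributed modulo $H_0$. Hence
\begin{equation}\label{eq-rec}
(1-u^k)\,q^k\zeta_k=(q-1)\sum_{j<k}q^j\zeta_j .
\end{equation}
Let $\Sigma_k=\sum_{j\le k}q^j\zeta_j$. Then $\Sigma_0=1$, and \eqref{eq-rec} gives $\Sigma_k=\Sigma_{k-1}(q-u^k)/(1-u^k)$. Substituting the resulting product for $\Sigma_{k-1}$ into \eqref{eq-rec} proves the formula.
\end{proof}

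\end{document}
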